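\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Two Growing Lengths and the Failure of Aging Scaling\\
in the Two-Dimensional XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free vortices in the initial state of the 2D XY model slow the growth of
critical correlations from $t^{1/2}$ to $\xi(t)\sim(t/\ln t)^{1/2}$.
Dynamical scaling is generally believed to hold once this length is used.
We show, within the continuum theory that gives the growth law, that it
does not. A spin is dephased by every vortex within the diffusion length
$t^{1/2}$, and the number of such vortices diverges. The autocorrelation
between times $s$ and $t$ therefore acquires a factor
$(\ln s)^{-\kappa(t/s)}$, which cannot be absorbed into $\xi(t)$. We
calculate $\kappa(y)$ near $y=1$. For $0<T\le T_{KT}$ we find that it is
positive for all $y>1$ and grows at least as fast as $\ln y$, so that the
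effective autocorrelation exponent diverges with the age of the system.
\end{abstract}
\maketitle

A system quenched to its critical point ages: the longer one waits, the
more slowly it forgets its current configuration. The standard theory
\cite{Janssen} attributes this to the growth of a single length $\xi(t)$.
The autocorrelation of the order parameter,
$A(t,s)=\langle\vec\phi({\bf x},t)\cdot\vec\phi({\bf x},s)\rangle$,
should then take the form
\begin{equation}
A(t,s)=A_{\rm eq}(t-s)\,\Psi\!\left(\frac{\xi(t)}{\xi(s)}\right)
\label{aging}
\end{equation}
at late times $t>s$. Here $A_{\rm eq}$ is the equilibrium autocorrelation,
and $\Psi$ is continuous with $\Psi(1)=1$. The decay
$A\propto(t/s)^{-\lambda/z}$ at large $t/s$ defines the autocorrelation
exponent $\lambda$, where $z$ is the dynamic exponent.

For the 2D XY model at and below the Kosterlitz-Thouless (KT) temperature
\cite{KT}, Bray, Briant, and Jervis \cite{BBJ} found that the growth law
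depends on the initial state. An ordered state gives $\xi\sim t^{1/2}$. A
disordered one gives $\xi\sim(t/\ln t)^{1/2}$, because its free vortices
have a logarithmically small mobility \cite{Yurke}. In the ordered case
spin-wave theory confirms (\ref{aging}), with
$A/A_{\rm eq}=[(1+y)^2/4y]^{\eta/4}$, where $y=t/s$ and $\eta$ is the static
exponent \cite{RB,BHS}. In the disordered case Berthier, Holdsworth, and
Sellitto \cite{BHS} conjectured that (\ref{aging}) holds with the modified
$\xi(t)$. Simulations have been read as confirming this, with a finite
$\lambda$ \cite{BHS,AK}, and as confirming equal-time scaling \cite{JC}.
Rojas and Rutenberg \cite{RR} considered whether spin waves might supply a
separate length $t^{1/2}$. They saw no sign of one at $T=0$, and ascribed
earlier hints of several lengths \cite{BB} to corrections to scaling. On
this view, the logarithm in $\xi(t)$ is the only anomaly.

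In this Letter we show that the anomaly goes further. For a disordered
initial state, and $s\to\infty$ at fixed $y$, we obtain in place of
(\ref{aging})
\begin{equation}
A(t,s)\simeq A_{\rm eq}(t-s)\,(\ln s)^{-\kappa(y)}\,\Phi(y),
\label{main}
\end{equation}
with $\Phi(1)=1$. For small $\delta=y-1$ the new exponent is
\begin{equation}
\kappa=\frac{\alpha\eta}{2}\,\delta
+\frac{\alpha}{16}\,\delta^2\ln\frac1\delta+O(\delta^2),
\label{small}
\end{equation}
where $\alpha$ is the dimensionless amplitude of the vortex density,
defined in (\ref{density}) below. For $0<T\le T_{KT}$ we also find that
$\kappa(y)>0$ for every $y>1$, and that
\begin{equation}
\kappa(y)\ge\frac{\eta}{2\alpha b^2}\,(\ln y-2b)
\label{large}
\end{equation}
with a finite constant $b$. At these temperatures the departure from
equilibrium behavior occurs on a time scale much shorter than the age:
\begin{equation}
\frac{A(t,s)}{A_{\rm eq}(t-s)}\to e^{-\alpha\eta x/2}
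\quad\mbox{for}\quad t-s=\frac{x\,s}{\ln\ln s}.
\label{sub}
\end{equation}

No power law for $\xi(t)$, with or without logarithms, reconciles
(\ref{main}) with (\ref{aging}), since any such law makes $\xi(t)/\xi(s)$
tend to a function of $y$. An $s$-dependent prefactor does not help either,
because $\kappa$ varies with $y$. We first specify the model and our
assumptions, then calculate the effect of the vortices alone, and finally
restore their coupling to the spin waves. The derivation is an asymptotic
one within the continuum description of Refs.~\cite{BBJ,Bray}. It is not a
mathematical proof for the lattice model.

On large scales the spins $\vec\phi=(\cos\theta,\sin\theta)$ are described
by the phase gradient ${\bf v}=\nabla\theta$ and the angular velocity
$\omega=\partial_t\theta$. For nonconserved dynamics,
\begin{equation}
\gamma\omega=\rho_s\nabla\cdot{\bf v}+\zeta,\qquad
\partial_t{\bf v}=\nabla\omega-2\pi\,\hat{\bf z}\times{\bf J}.
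\label{field}
\end{equation}
Here $\zeta$ is white noise of strength $2\gamma T$, and
${\bf J}=\sum_iq_i\dot{\bf x}_i\,\delta^2({\bf x}-{\bf x}_i)$ is the current
of free vortices, whose charges are $q_i=\pm1$. The second equation
conserves vorticity \cite{AHNS}. Thermal bound pairs are included in the
stiffness $\rho_s$ and the damping $\gamma$. We write $D=\rho_s/\gamma$ and
$\eta=T/2\pi\rho_s$.

A vortex feels the force $2\pi\rho_sq_i{\bf v}\times\hat{\bf z}$. The spin
waves in its neighborhood give it a mobility
$\mu\simeq1/[\pi\gamma\ln(\xi/a)]\simeq2/(\pi\gamma\ln t)$, where $a$ is the
core size, together with the corresponding thermal noise
\cite{Yurke,Bray}. To leading order in $1/\ln t$, then,
\begin{equation}
d{\bf x}_i=2\pi\rho_s\mu\sum_{j\ne i}q_iq_j
\frac{{\bf x}_i-{\bf x}_j}{|{\bf x}_i-{\bf x}_j|^2}\,dt
+\sqrt{2\mu T}\,d{\bf B}_i,
\label{gas}
\end{equation}
where the ${\bf B}_i$ are independent Brownian motions and opposite charges
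annihilate on contact. In terms of the time $\int\rho_s\mu\,dt$, this gas has
no intrinsic length and only one parameter, $\eta$. Its scaling state has
density $n\equiv\xi^{-2}$ given by
\begin{equation}
4\pi^2\rho_s\mu n=\frac{\alpha}{t},\qquad\mbox{i.e.}\quad
n\simeq\frac{\alpha\ln t}{8\pi Dt}.
\label{density}
\end{equation}
This is the growth law of Ref.~\cite{BBJ}. It implies that a disc whose
radius is the diffusion length, $\ell=(4Dt)^{1/2}$, contains
$(\alpha/2)\ln t$ vortices.

We make three assumptions.
(i) The gas reaches this scaling state, as supposed in Ref.~\cite{BBJ}.
(ii) Its fluctuations on scales much larger than $\xi$ are of the ordinary
central-limit kind.
(iii) The scaling state is stable against a weak uniform twist of the phase.
The third assumption is used only for (\ref{large}).

To state (ii) precisely, take a divergence-free field ${\bf w}$ that varies
slowly on the scale $\xi$, and form
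\begin{equation}
X=\sum_iq_i\int_s^t{\bf w}({\bf x}_i)\cdot d{\bf x}_i .
\label{X}
\end{equation}
This picks out the part of the vortex displacement that builds up no charge,
and hence no long-range field. Its odd cumulants vanish by charge
conjugation. We assume that the even ones are extensive,
\begin{equation}
\langle X^p\rangle_c\simeq S_p(y)\,\xi^{p-2}\int d^2x\,|{\bf w}|^p,
\label{cumulants}
\end{equation}
up to gradient corrections. By (i) the coefficients depend on time only
through $y$. We assume the same of the drift and noise parts of $X$, also
for time-dependent ${\bf w}$, and we take the spectra of ${\bf v}$ and of the
density to be bounded at small wavenumber. We do not assume that
$S_2\ne0$.

Our starting point is the solution of (\ref{field}) for given vortex paths.
Write $\nabla\cdot{\bf v}=\nabla\cdot{\bf v}_{\rm sw}+u$, where
${\bf v}_{\rm sw}$ is the stationary solution without vortices. Then
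$\omega=\omega_{\rm sw}+Du$, and
\begin{equation}
\partial_tu=D\nabla^2u+2\pi(\nabla\times{\bf J})_z .
\label{u}
\end{equation}
Let $K_\tau$ be $D$ times the heat kernel integrated over a time $\tau$. Its
gradient is $-\hat{\bf r}\,G(r,\tau)/2\pi r$, with
$G(r,\tau)=\exp(-r^2/4D\tau)$. We solve (\ref{u}) from time $s$, integrate
$\omega$ from $s$ to $t$, and move the curl onto $K$ by parts. The spin at
the origin is found to turn through the angle
\begin{equation}
\Delta\theta=\Delta_{\rm sw}+\Delta_0+\Theta .
\label{split}
\end{equation}
The first term is the equilibrium spin-wave contribution, and the second
comes from the free decay of $u({\bf x},s)$. The third is
\begin{equation}
\Theta=\sum_iq_i\int_s^tG\big(r_i(t'),t-t'\big)\,d\varphi_i(t'),
\label{winding}
\end{equation}
where $(r_i,\varphi_i)$ are the polar coordinates of vortex $i$. Thus each
vortex turns the spin through the angle that it sweeps out, provided that it
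lies within a diffusion length. The range of this effect is $\ell$, not
$\xi$. The retarded field of a moving vortex is well known \cite{PR}, as is
dephasing by diffusing vortices in equilibrium vortex liquids
\cite{Koshelev}. What matters here is that $\ell/\xi$ diverges during
coarsening.

Consider first $\langle e^{i\Theta}\rangle$ in the gas (\ref{gas}). Equation
(\ref{winding}) has the form (\ref{X}) with the divergence-free field
${\bf w}=\hat{\boldsymbol\varphi}\,G/r$. In the range $\xi\ll r\ll\ell$ we may
set $G=1$ and use (\ref{cumulants}), which gives a variance
$2\pi S_2\ln(\ell/\xi)$. The higher cumulants and the gradient corrections
carry extra powers of $\xi/r$, so their integrals converge at large $r$.
Together with the whole region $r\lesssim\xi$, they contribute a factor which
by (i) depends only on $y$. The region $r\gtrsim\ell$ holds many vortices. It
contributes a Gaussian phase of finite variance, again dependent only on
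$y$. Therefore $\langle e^{i\Theta}\rangle\propto(\ell/\xi)^{-\pi S_2}$. Since
$(\ell/\xi)^2\propto\ln s$, this is the anomalous factor in (\ref{main}), with
\begin{equation}
\kappa(y)=\frac{\pi}{2}\,S_2(y).
\label{kappa}
\end{equation}

We must now show that interactions cannot make $S_2$ vanish. We begin with
short times, for which we need the density $(n/2)^2g(r)$ of
vortex-antivortex pairs at separations $r\ll\xi$. Such a pair closes at speed
$4\pi\rho_s\mu/r$, and its stationary Fokker-Planck equation has the solutions
$g\propto r^{-1/\eta}$ and $g={\rm const}$. The first describes thermal bound
pairs. The second, $g=g_0$, is the one selected by annihilation \cite{Bray}.
It carries an inward flux $(n/2)^2g_0\,8\pi^2\rho_s\mu$, and each event removes
two vortices. This gives Langevin's recombination law \cite{Langevin},
$-\dot n=4\pi^2\rho_s\mu g_0n^2$. Comparison with (\ref{density}) yields
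\begin{equation}
\alpha g_0=1 .
\label{contact}
\end{equation}

Write $X=N+Y$, where $N$ comes from the noise in (\ref{gas}) and $Y$ from the
drift. The noises are independent, so $\langle N^2\rangle$ contributes exactly
\begin{equation}
2T\int_s^t\mu n\,dt'=\frac{\alpha\eta}{\pi}\ln y
\label{noise}
\end{equation}
to $S_2$. Vortices at typical separations have bounded drift on the scale
$\xi/t$, and contribute $O(\delta^2)$ through $\langle Y^2\rangle$. Close pairs
give more. Each carries a current of magnitude $4\pi\rho_s\mu/r$ in a random
direction, and this current is nearly constant during $\tau=t-s$ if
$r\gg r_0=\xi\delta^{1/2}$. Using (\ref{density}) and (\ref{contact}), their
contribution is
\begin{equation}
\frac{\tau^2}{2}\,\frac{n^2g_0}{4}\int_{r_0}^{\xi}2\pi r\,dr
\left(\frac{4\pi\rho_s\mu}{r}\right)^2
\simeq\frac{\alpha}{8\pi}\,\delta^2\ln\frac1\delta .
\label{pairs}
\end{equation}

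The remaining terms are all $O(\delta^2)$. Pairs with $r\lesssim r_0$ have
density $O(n\delta)$ and change their dipole moments by $O(r_0)$.
Correlations between different pairs involve only the convergent integral
$\int d^2r/r$. The cross term $\langle NY\rangle$ is, by Gaussian integration
by parts, a double time integral of the force gradient. The $r^{-2}$
singularity of that gradient is traceless and averages to zero over the
orientation of a pair, so it produces no logarithm. Inserting (\ref{noise})
and (\ref{pairs}) in (\ref{kappa}) gives (\ref{small}). Note that the second
term survives at $T=0$, so (\ref{aging}) fails there too, provided that the
vortices are not pinned by a lattice.

For general $y$ and $T>0$ we bound the fluctuation by a response, in the
manner of Ref.~\cite{DS}. Apply a weak force
$q_i\epsilon(t'){\bf w}({\bf x}_i)$ to each vortex. To first order
\begin{equation}
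\langle X\rangle_\epsilon=\int d^2x\,|{\bf w}|^2
\int_s^tdt'\,\mu n\,f(t/t')\,\epsilon(t'),
\label{response}
\end{equation}
which defines the scaling function $f$. An impulse initially displaces each
vortex as though it were free, so $f(1^+)=1$. The force is equivalent to a
shift of the noise. Hence $\langle X\rangle_\epsilon=\langle XM\rangle$, where
\begin{align}
M&=\sum_iq_i\int_s^t\epsilon\,\sqrt{\mu/2T}\;{\bf w}({\bf x}_i)\cdot d{\bf B}_i,
\nonumber\\
\langle M^2\rangle&=\int d^2x\,|{\bf w}|^2\int_s^tdt'\,
\frac{\mu n\,\epsilon^2}{2T}.
\end{align}
We choose $\epsilon(t')\propto f(t/t')$ and use
$\langle X^2\rangle\ge\langle XM\rangle^2/\langle M^2\rangle$ to obtain
\begin{equation}
\kappa(y)\ge\frac{\alpha\eta}{2}\int_1^y\frac{dy'}{y'}\,f(y')^2>0 .
\label{bound}
\end{equation}
This inequality includes the interactions and the annihilation to all
orders.

To control the integral at large $y$, add a small uniform twist ${\bf v}_0$ at
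time $s$. Let ${\bf v}_0h(\sigma)$ be the mean of ${\bf v}$ at the later time
$se^\sigma$. The twist exerts a force on the vortices, and by (\ref{field})
their current reduces it. The relevant response is again $f$, because the
force in (\ref{response}) induces no macroscopic charge. Using
(\ref{density}), we find
\begin{equation}
1-h(\sigma)=\alpha\int_0^\sigma d\sigma'\,f(e^{\sigma-\sigma'})\,h(\sigma').
\label{twist}
\end{equation}
By (iii) the twist does not grow relative to the typical gradient $1/\xi$.
Thus $h=O(e^{-\sigma/2})$, and $b=\int_0^\infty|h|\,d\sigma$ is finite, which is
all that we need. On the interval $0<\sigma<\ln y$, Young's convolution
inequality gives $\|1-h\|_2\le\alpha b\,\|f\|_2$. Expanding the square gives
$\|1-h\|_2^2\ge\ln y-2b$. These two inequalities and (\ref{bound}) yield
(\ref{large}).

There is a second route to the failure of (\ref{aging}) at $T>0$, which uses
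only second moments. Let $\Theta'$ be the part of (\ref{winding}) accumulated
in a final interval of length $\delta't$, with $\delta'=x/\ln\ln t$. During this
interval a vortex moves a distance of order $\xi\sqrt{\delta'}$, so the angles
swept out at $r\lesssim\xi$ tend to zero in probability. We remove that region
with a smooth radial cut-off and write the rest as $N+Y$. By (\ref{pairs}),
$\langle Y^2\rangle=O[\delta'^2\ln(1/\delta')\ln\ln t]\to0$. The martingale $N$
has quadratic variation
\begin{equation}
Q=2T\int dt'\,\mu\sum_i|{\bf w}({\bf x}_i,t')|^2 .
\end{equation}
The mean of $Q$ is asymptotically $\alpha\eta\delta'\ln(\delta'\ell^2/\xi^2)$,
which tends to $\alpha\eta x$. Its variance is $O(\delta'^2)$, since
$\int d^2x\,|{\bf w}|^4$ converges at large $r$.

Now stop $N$ in the unlikely event that $Q$ reaches $\alpha\eta x+1$. Then
$\exp(iN+Q/2)$ has mean unity conditional on the earlier history, so the
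conditional mean of $e^{i\Theta'}$ tends to $e^{-\alpha\eta x/2}$. If the
interval begins at $s$, this is the law (\ref{sub}). If instead $y>1$ is fixed,
$\Theta-\Theta'$ is determined by the earlier history, and so
$\limsup|\langle e^{i\Theta}\rangle|\le e^{-\alpha\eta x/2}$. As $x$ is
arbitrary, $\langle e^{i\Theta}\rangle\to0$, in agreement with (\ref{bound}).

We turn to the three effects of spin waves omitted so far. None of them
turns out to contribute a term in $\ln(\ell/\xi)$. The first is the correlation
of $\Delta_{\rm sw}$ with the vortex motion. Since ${\bf v}_{\rm sw}$ is
Gaussian, we can complete the square to obtain
\begin{equation}
A(t,s)=A_{\rm eq}(\tau)\,\langle e^{i(\Delta_0+\Theta)}\rangle_* .
\end{equation}
The star means that ${\bf v}_{\rm sw}$ is shifted by $i{\bf v}_*$, where
${\bf v}_*=\langle{\bf v}_{\rm sw}({\bf x},t')\Delta_{\rm sw}\rangle$, or
explicitly
\begin{equation}
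{\bf v}_*=\frac{\eta\,\hat{\bf r}}{r}
\left[G(r,|t-t'|)-G(r,|s-t'|)\right].
\end{equation}
For $r^2\lesssim D\tau$, the time integral of $|{\bf v}_*|$ is of order
$(\eta r/D)\ln(2+D\tau/r^2)$. Multiplying by $\rho_s\mu\sim D/\ln t$ gives the
displacement of a vortex. This is much less than $\xi$, even at $r\sim\ell$,
so linear response applies. The shift in $\Theta$ is then of order
\begin{equation}
\frac{\alpha\eta}{Ds}\int_{r^2\lesssim D\tau}d^2x\,
\ln\left(2+\frac{D\tau}{r^2}\right)=O(\alpha\eta\delta).
\end{equation}

The second effect is the term $\Delta_0$. By (ii), the spectrum of
$u_{\bf k}(s)/k$ is bounded at small $k$. For $k\ell\gg1$, Eq.~(\ref{u}) shows that
this quantity records only the vortex displacement in the preceding time
$1/Dk^2$. Its spectrum is then $O[(k\ell)^{-2}]$, by (\ref{small}). Hence
\begin{equation}
\langle\Delta_0^2\rangle\lesssim\int\frac{dk}{k}\,
\frac{(1-e^{-Dk^2\tau})^2}{1+k^2\ell^2},
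\label{past}
\end{equation}
which is finite at fixed $y$ and is $O(\delta)$ at small $\delta$.

The third effect is the force, absent from (\ref{gas}), due to longitudinal
modes of ${\bf v}$ with $k\xi\ll1$. Such a mode has a bounded spectrum and a
relaxation time $1/Dk^2$, and it drives a vortex current with a coefficient
of order $\alpha/t$. The resulting displacement has a spectrum of order
$(\alpha/t)^2\tau/Dk^2\sim\delta/(k\ell)^2$. Integrating this with $dk/k$ over
$Dk^2\tau\gtrsim1$, the range selected by $G$, gives a finite result.

Covariances involving the last two effects can be bounded mode by mode with
the Cauchy-Schwarz inequality. They retain a factor $1/k\ell$, so they also
converge. All three effects are therefore concentrated at the diffusion
length, where fluctuations are Gaussian. They multiply $A$ by a finite
function of $y$ that tends to unity as $y\to1$. Absorbing it in $\Phi$
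completes the derivation of (\ref{main}) and (\ref{sub}). At $T_{KT}$ the
stiffness has relative corrections of order $1/\ln t$. These leave the result
unchanged, since $(\ln\ln t)/\ln t\to0$ and their cumulative effect at short
distances is contained in $A_{\rm eq}$.

An exponent extracted from the decay of $A$ between $s$ and $ys$ must drift
with the waiting time, since (\ref{main}) gives
\begin{equation}
-\frac{2\ln(A/A_{\rm eq})}{\ln y}
=\frac{2\kappa(y)}{\ln y}\,\ln\ln s+O(1).
\end{equation}
The scaling form (\ref{aging}) would make the left side tend to
$\lambda-\eta$ at large $s$ and then large $y$. By (\ref{large}), however, the
coefficient of $\ln\ln s$ stays away from zero as $y\to\infty$. For $T>0$
there is thus no finite $\lambda$ in the aging limit. This suggests that $A$
also decays faster than any power of $t$ at fixed $s$, but we have not
controlled that order of limits.

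Why has the effect escaped notice? The distant vortices rotate all the spins
in a region of size $\xi$ through nearly the same angle. This angle cancels
from equal-time quantities such as the pair correlation function and the
Binder cumulant studied in Ref.~\cite{BBJ}. In $A$ it does not cancel, but it
grows slowly. For a rough estimate, take the mean-field value $g_0=1$, so
that $\alpha=1$, and keep only the term (\ref{noise}). Then
$\kappa(2)\approx0.09$ at $T_{KT}$. Over the waiting times $10^2\le s\le10^3$ of
Ref.~\cite{AK}, the new factor changes by about 4\%. Even at $t=10^4$ only
about five vortices lie within $\ell$, so the two lengths are poorly separated
in simulations such as those of Ref.~\cite{RR}.

A more direct test would be to measure $S_2(y)$ from vortex trajectories and
compare it with (\ref{small}) and (\ref{kappa}), taking $\alpha$ from the
density. The exponent also appears in the spatial correlations of the
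rotation angle. Replacing ${\bf w}({\bf x})$ by
${\bf w}({\bf x})-{\bf w}({\bf x}-{\bf r})$ gives a vortex variance
$4\pi S_2\ln(r/\xi)$, and the spin waves supply a factor $r^{-\eta}$ at each of
the two times. Hence
\begin{equation}
\langle\cos[\Delta\theta({\bf r})-\Delta\theta({\bf 0})]\rangle
\propto r^{-2\eta-4\kappa(y)}
\end{equation}
for $\xi\ll r\ll\ell$, whereas an ordered initial state gives $r^{-2\eta}$.

In conclusion, free vortices in the initial state change the form of the
scaling laws as well as the growth law. The small mobility that makes $\xi(t)$
lag behind $t^{1/2}$ opens a widening range of scales between the two lengths,
and each octave of this range contributes equally to the dephasing of a spin.
Under the assumptions stated, single-length scaling of the vortex gas
therefore excludes single-length scaling of the spin autocorrelation. The
value of $\alpha$, and the full function $\kappa(y)$, remain to be calculated.
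Both are properties of the one-parameter gas (\ref{gas}).

\end{document}
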